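\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bS}{\boldsymbol{\Sigma}}

\title{Integration by parts to simplify the theory of rerandomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rerandomization discards treatment assignments whose covariate means are too far apart in Mahalanobis distance. Morgan and Rubin (2012) showed that, under normality, this multiplies the covariance matrix of the difference in covariate means by a ratio of two chi-square probabilities, and they deduced the gain in precision for the estimated treatment effect. We give a short proof. The normal density is constant on the boundary of the acceptance region, and once that constant is subtracted, a single integration by parts yields the whole covariance matrix. The remaining scalar is, on inspection, a chi-square probability. No coordinates are changed, no symmetry is invoked and no gamma integral is evaluated.
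\end{abstract}

\section{A short history of the variance reduction formula}

An experimenter who has drawn a badly balanced randomization can draw again. If the rule is to keep drawing until the Mahalanobis distance between the treatment and control covariate means is at most $a$, how much is gained?

For $k$ covariates with normally distributed means, the answer of Morgan and Rubin (2012, Theorems 3.1 and 3.2) depends on one number,
\[
v_a=\frac{P(\chi^2_{k+2}\le a)}{P(\chi^2_k\le a)}.
\]
The covariance matrix of the difference in covariate means is multiplied by $v_a$. The variance of the estimated treatment effect is multiplied by $1-(1-v_a)R^2$, where $R^2$ measures how well the covariates predict the outcome. With two covariates, for example, keeping the best tenth of the randomizations gives $v_a\approx0.05$.

The covariance formula is older than this application. Tallis (1963) obtained it from the moment generating function of a normal vector truncated to an ellipsoid; see Palombi, Toti and Filippini (2012) for an account. Morgan and Rubin (2012) standardize the vector, find the variances by exchangeability and the covariances by changes of sign, and integrate the chi-square density. That pattern of argument is still in use [Ribeiro Junior (2026), Appendix A.2]. Li, Ding and Rubin (2018), who developed the large sample theory, split the standardized vector into a length and a uniformly distributed direction. The formula can also be extracted from identities in the theory of pre-test estimation [Judge and Bock (1978)] and in the theory of homogeneous functions [Lasserre (2011)].

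Our tool is integration by parts against a normal density, familiar from Stein (1981). The closest earlier work extends it to ellipsoidal distributions by way of the tail integral of the density generator [Landsman and Ne\v{s}lehov\'a (2008); Mijoule, Reinert and Swan (2018)], and to truncated normal distributions by way of test functions that vanish on the boundary [Fischer, Gaunt and Swan (2023)]. The function $h$ below is such a tail integral, and we claim neither this device nor the formula as new. Our contribution is to observe that, for rerandomization, $h$ is just the density minus a constant, and that its ratio to the density is a $\chi^2_2$ probability. These two observations make up the entire proof of the covariance formula, a proof that we have not seen elsewhere.

In what follows we (a) prove the covariance formula in this way, (b) deduce the formula for the treatment effect, in both cases for arbitrary group sizes, and (c) record what the formulas mean when normality holds only in the limit.

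\section{Randomization before any restriction}

\subsection{Differences in means}

There are $n$ units, with a fixed $n\times k$ covariate matrix $\bx$ and fixed vectors of potential outcomes $\by(1)$ and $\by(0)$. A simple random sample of $np_w$ units is treated, where $0<p_w<1$, and $\bW$ is the vector of treatment indicators. Probabilities refer to this complete randomization. Rerandomization amounts to conditioning on acceptance.

For a fixed $\bu\in\mathbb{R}^n$, the treatment mean minus the control mean is
\[
\Delta(\bu)=\frac{\bu'(\bW-p_w\bone)}{np_w(1-p_w)},
\]
which has expectation zero. Because $\var(W_i)=p_w(1-p_w)$ and $\cov(W_i,W_j)=-p_w(1-p_w)/(n-1)$ for $i\ne j$,
\begin{equation}\label{cov}
\cov\bigl(\Delta(\bu),\Delta(\bv)\bigr)=\frac{s_{uv}}{np_w(1-p_w)},
\end{equation}
where $s_{uv}$ is the sample covariance of $\bu$ and $\bv$, with divisor $n-1$.

Let $\bD=\overline{\mathbf{X}}_T-\overline{\mathbf{X}}_C$ be the result of applying $\Delta$ to each column of $\bx$, and let $\bS=\cov(\bD)$. We take $\bS$ to be nonsingular until Section~\ref{ext}. The average treatment effect $\tau$ is the mean of $\by(1)-\by(0)$, and its estimate $\hat\tau$ is the difference in observed outcome means.

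\subsection{The normal model}

Like the original theorems, those of Section~\ref{main} treat the randomization distribution of the means as exactly normal, with the moments just given. Section~\ref{large} returns to the actual, discrete, distribution.

We use three textbook facts about normal variables.
\begin{enumerate}
\item[(1)] If $\bD\sim N_k(\mathbf 0,\bS)$, then $\bD'\bS^{-1}\bD\sim\chi^2_k$.
\item[(2)] If $Q\sim\chi^2_2$, then $P(Q\le t)=1-e^{-t/2}$ for $t\ge0$, and adding $Q$ to an independent $\chi^2_k$ variable gives a $\chi^2_{k+2}$ variable.
\item[(3)] Jointly normal vectors that are uncorrelated are independent.
\end{enumerate}

\section{Rerandomization by Mahalanobis distance}\label{main}

Fix a threshold $0<a<\infty$. A randomization is accepted when
\[
M\equiv\bD'\bS^{-1}\bD\le a.
\]

\subsection{Balance of the covariates}

\begin{theorem}[Tallis; Morgan and Rubin, Theorem 3.1]\label{balance}
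If $\bD\sim N_k(\mathbf 0,\bS)$, then $\E(\bD\mid M\le a)=\mathbf 0$ and
\[
\cov(\bD\mid M\le a)=v_a\bS,\qquad\text{where}\quad v_a=\frac{P(\chi^2_{k+2}\le a)}{P(\chi^2_k\le a)}.
\]
\end{theorem}

\begin{proof}
Let $f(\bz)=Ce^{-\bz'\bS^{-1}\bz/2}$ be the density of $\bD$, let $A=\{\bz:\bz'\bS^{-1}\bz\le a\}$, and put
\[
h=f-Ce^{-a/2}.
\]
Then $\bz f(\bz)=-\bS\nabla h(\bz)$, and $h$ vanishes on the boundary of $A$. Integration by parts therefore leaves no boundary term:
\begin{equation}\label{parts}
\int_A\bz f\,d\bz=-\bS\int_A\nabla h\,d\bz=\mathbf 0,
\qquad
\int_A\bz\bz'f\,d\bz=-\bS\int_A(\nabla h)\bz'\,d\bz=\bS\int_Ah\,d\bz.
\end{equation}
Let $Q\sim\chi^2_2$ be independent of $\bD$. On $A$, the ratio $h/f=1-e^{-(a-\bz'\bS^{-1}\bz)/2}$ is the probability that $\bz'\bS^{-1}\bz+Q\le a$, and off $A$ that probability is zero. Averaging over $\bz$ with density $f$ gives
\begin{equation}\label{mass}
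\int_Ah\,d\bz=P(M+Q\le a)=P(\chi^2_{k+2}\le a).
\end{equation}
Now divide \eqref{parts} by $P(M\le a)=P(\chi^2_k\le a)$.
\end{proof}

The integration by parts in \eqref{parts} is the one-variable kind. A line parallel to the $i$th axis that meets the ellipsoid $A$ does so in a segment, with $h=0$ at both ends. Along that segment, $\int\partial_ih=0$ and $\int z_j\,\partial_ih=-\delta_{ij}\int h$.

Morgan and Rubin also write $v_a$ in terms of the incomplete gamma function $\gamma(b,c)=\int_0^cy^{b-1}e^{-y}\,dy$. Since $P(\chi^2_d\le a)=\gamma(d/2,a/2)/\Gamma(d/2)$ and $\Gamma(k/2+1)=(k/2)\Gamma(k/2)$, the same number is
\[
v_a=\frac2k\cdot\frac{\gamma(k/2+1,a/2)}{\gamma(k/2,a/2)}.
\]

By Theorem~\ref{balance}, every linear combination of the covariate differences loses $100(1-v_a)$ percent of its variance. The proof also gives $v_a$ a meaning. By \eqref{mass},
\[
v_a=P(M+Q\le a\mid M\le a),
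\]
the chance that an accepted randomization would still pass the same threshold if two independent covariates were added to the criterion. In particular, $0<v_a<1$.

\subsection{Precision of the estimator}

Suppose the treatment effect is additive, so that $\by(1)=\by(0)+\tau\bone$, and that $\by(0)$ is not constant. Let $R^2$ be the squared multiple correlation between $\by(0)$ and $\bx$; it has the same value for $\by(1)$. The passage from covariates to outcomes uses the regression decomposition of Morgan and Rubin (2012).

\begin{theorem}[Morgan and Rubin, Theorem 3.2]\label{precision}
If the treatment effect is additive and $(\bD,\hat\tau)$ is jointly normal, then
\[
\var(\hat\tau\mid M\le a)=\bigl(1-(1-v_a)R^2\bigr)\var(\hat\tau).
\]
That is, the percent reduction in variance is $100(1-v_a)R^2$.
\end{theorem}

\begin{proof}
Let $\by(0)=\beta_0\bone+\bx\beta+\be$ be the least squares decomposition. Then
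\[
\hat\tau-\tau=\Delta(\by(0))=\beta'\bD+\Delta(\be).
\]
By \eqref{cov}, the two terms on the right carry the fractions $R^2$ and $1-R^2$ of $\var(\hat\tau)$, and $\Delta(\be)$ is uncorrelated with $\bD$, hence independent of it. Conditioning on $M\le a$, an event determined by $\bD$, preserves this independence and the distribution of $\Delta(\be)$. By Theorem~\ref{balance}, it multiplies the variance of $\beta'\bD$ by $v_a$. The ratio of variances is thus $v_aR^2+1-R^2$.
\end{proof}

Both theorems were originally stated for $p_w=1/2$, a restriction that the proofs above do not use.

\section{Large samples}\label{large}

The proofs of the two theorems are complete, and this section is only a supplement. In a finite experiment $\bD$ is discrete, so normality is an approximation, supplied by the finite population central limit theorem [H\'ajek (1960)]. Li, Ding and Rubin (2018) give conditions for that approximation and find the variances of the limiting distributions. The actual variances converge to the same values.

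\begin{theorem}\label{limit}
In a sequence of experiments with $k$ and $a$ fixed, let $\bU_n=\sqrt n\,(\bD_n',\hat\tau_n-\tau_n)'$. Suppose that $\bU_n\to N_{k+1}(\mathbf 0,\bV)$ in distribution and $\cov(\bU_n)\to\bV$, where the leading $k\times k$ block $\bV_{xx}$ is nonsingular. Then
\begin{align*}
n\cov(\bD_n\mid M_n\le a)&\to v_a\bV_{xx},\\
n\var(\hat\tau_n\mid M_n\le a)&\to V_{\tau\tau}-(1-v_a)\bV_{\tau x}\bV_{xx}^{-1}\bV_{x\tau}.
\end{align*}
\end{theorem}

The argument is routine and is deferred to the Appendix.

\section{Discussion}

\subsection{Other routes to the formula}

Simplicity is partly a matter of judgment, so we set out what each approach requires.

The proof of Morgan and Rubin (2012) has five steps. It evaluates the truncated mean of $M$ by gamma integrals, standardizes $\bD$, treats the diagonal entries, treats the off-diagonal entries and transforms back. The shortest earlier route known to us goes through the length and direction of the standardized vector, as in Li, Ding and Rubin (2018). It merges the two kinds of entries, but it still needs the standardization, the independence of length and direction, the second moments of the direction and the truncated mean of $M$. Tallis (1963) must compute a truncated moment generating function and then differentiate it twice.

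The two general identities mentioned earlier say more than is needed here. That of Judge and Bock (1978) gives $\E[\psi(\mathbf Z'\mathbf Z)\mathbf Z\mathbf Z']=\E[\psi(\chi^2_{k+2})]\,\mathbf I$ for a standard normal vector $\mathbf Z$, and has a noncentral version. That of Lasserre (2011) covers truncated moments of every order; it is derived by separating a radial variable from projective coordinates and evaluating the radial integral.

In our proof, the matrix $\bS$ enters through the gradient of the density and stays outside the integral. Proportionality to $\bS$ thus needs no separate argument, and the constant is read off in \eqref{mass} without the chi-square density ever being written down. Besides one-variable calculus, only facts (1) and (2) of Section 2.2 are used.

\subsection{Singular covariances and nonadditive effects}\label{ext}

If $\bS$ has rank $r$ with $1\le r<k$, then $M$ is defined using the pseudo-inverse $\bS^+$. Let the columns of $\mathbf B$ be an orthonormal basis for the range of $\bS$. Then $\bD=\mathbf B\mathbf B'\bD$ and $\bS^+=\mathbf B(\mathbf B'\bS\mathbf B)^{-1}\mathbf B'$, so the $r$ covariates $\bx\mathbf B$ have a nonsingular covariance matrix and give the same $M$ and $R^2$. Applying Theorems~\ref{balance} and~\ref{precision} to $\bx\mathbf B$ shows that both hold for $\bx$, with $r$ replacing $k$ in $v_a$.

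Additivity serves only to identify $R^2$. Without it, take $\beta'\bD$ to be the linear projection of $\hat\tau-\tau$ on $\bD$. The proof of Theorem~\ref{precision} then gives the same formula, with $R^2$ the squared multiple correlation between $\hat\tau$ and $\bD$, in agreement with Li, Ding and Rubin (2018).

\section{Conclusion}

The Mahalanobis criterion accepts exactly those imbalances at which the normal density is at least some fixed level. Subtracting that level leaves the gradient unchanged and removes the boundary term, so the covariance after rerandomization follows from one integration by parts. The mass above that level is a chi-square probability with two extra degrees of freedom, and the gain in precision for the treatment effect follows by regression.

\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{limit}]
We use two standard results for random variables $Y_n\to Y$ in distribution [Billingsley (1999), Theorems 3.5 and 3.6]. If the $Y_n$ are uniformly integrable, then $\E Y_n\to\E Y$. Conversely, if the $Y_n$ and $Y$ are nonnegative and integrable and $\E Y_n\to\E Y$, then the $Y_n$ are uniformly integrable.

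Let $\bU=(\bU_x',U_\tau)'\sim N_{k+1}(\mathbf 0,\bV)$ and $M=\bU_x'\bV_{xx}^{-1}\bU_x$. Since $n\cov(\bD_n)\to\bV_{xx}$, the pair $(\bU_n,M_n)$ converges in distribution to $(\bU,M)$, and $P(M=a)=0$. Hence, for every polynomial $q$ of degree at most two,
\[
q(\bU_n)\,1\{M_n\le a\}\to q(\bU)\,1\{M\le a\}\quad\text{in distribution}.
\]
Complete randomization gives $\E\bU_n=\mathbf 0$, so $\E\|\bU_n\|^2=\operatorname{tr}\cov(\bU_n)\to\E\|\bU\|^2$, and the $\|\bU_n\|^2$ are uniformly integrable. The variables in the display are bounded in absolute value by a constant times $1+\|\bU_n\|^2$, so their expectations converge. Dividing by the case $q=1$, whose limit is positive, gives
\[
\cov(\bU_n\mid M_n\le a)\to\cov(\bU\mid M\le a).
\]

Theorem~\ref{balance} gives $\cov(\bU_x\mid M\le a)=v_a\bV_{xx}$. With $\beta=\bV_{xx}^{-1}\bV_{x\tau}$, the residual $U_\tau-\beta'\bU_x$ is independent of $\bU_x$ and has variance $V_{\tau\tau}-\beta'\bV_{xx}\beta$. Therefore $\var(U_\tau\mid M\le a)=V_{\tau\tau}-(1-v_a)\beta'\bV_{xx}\beta$.
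\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item \textsc{Billingsley, P.} (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York.
\item \textsc{Fischer, A., Gaunt, R. E.} and \textsc{Swan, Y.} (2023). Stein's method of moments for truncated multivariate distributions. arXiv:2312.09344.
\item \textsc{H\'ajek, J.} (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{5} 361--374.
\item \textsc{Judge, G. G.} and \textsc{Bock, M. E.} (1978). \emph{The Statistical Implications of Pre-Test and Stein-Rule Estimators in Econometrics}. North-Holland, Amsterdam.
\item \textsc{Landsman, Z.} and \textsc{Ne\v{s}lehov\'a, J.} (2008). Stein's lemma for elliptical random vectors. \emph{J. Multivariate Anal.} \textbf{99} 912--927.
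\item \textsc{Lasserre, J. B.} (2011). Level sets and non Gaussian integrals of positively homogeneous functions. arXiv:1110.6632.
\item \textsc{Li, X., Ding, P.} and \textsc{Rubin, D. B.} (2018). Asymptotic theory of rerandomization in treatment--control experiments. \emph{Proc. Natl. Acad. Sci. USA} \textbf{115} 9157--9162.
\item \textsc{Mijoule, G., Reinert, G.} and \textsc{Swan, Y.} (2018). Stein operators, kernels and discrepancies for multivariate continuous distributions. arXiv:1806.03478.
\item \textsc{Morgan, K. L.} and \textsc{Rubin, D. B.} (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} \textbf{40} 1263--1282.
\item \textsc{Palombi, F., Toti, S.} and \textsc{Filippini, R.} (2012). Numerical reconstruction of the covariance matrix of a spherically truncated multinormal distribution. arXiv:1202.1838.
\item \textsc{Ribeiro Junior, A. C. H.} (2026). Langevin-gradient rerandomization. arXiv:2604.07524.
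\item \textsc{Stein, C. M.} (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} \textbf{9} 1135--1151.
\item \textsc{Tallis, G. M.} (1963). Elliptical and radial truncation in normal populations. \emph{Ann. Math. Statist.} \textbf{34} 940--944.
\end{list}

\end{document}
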